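\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\pf}{\mathrm{pf}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}

\title{Isomorphism numbers and level torsions of families of $F$-crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Xiao proved that the isomorphism number of a non-ordinary $F$-crystal over an algebraically closed field equals its level torsion. We prove this equality for $F$-crystals over all perfect rings, and for displays with arbitrary Hodge slopes over all noetherian rings of characteristic $p$. It fails over some non-noetherian rings, but a linear formula for the isomorphism number holds over every ring of characteristic $p$. The isomorphism number is finite exactly when the Newton polygon is locally constant.
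\end{abstract}

\maketitle

\section{Introduction}

\subsection{Notations}
Fix a prime $p$. All base rings are commutative $\F_p$-algebras. For such a ring $B$ we write $B^{\pf}$ for its perfection and $W(B)$ for its ring of Witt vectors, with Frobenius $\sigma$, Verschiebung $V$ and Teichm\"uller map $[\,\cdot\,]$. A \emph{cover} of $B$ is a faithfully flat $B$-algebra, and \emph{locally} means after passing to a cover. The union of a countable tower of covers is a cover. Every Witt vector is locally in the image of $\sigma$, so $V^nW(B)$ and $p^nW(B)$ agree locally.

An \emph{$F$-crystal} $\M=(M,\varphi)$ over a perfect ring $R$ is a finite projective $W(R)$-module with a $\sigma$-linear endomorphism that is bijective on $M[1/p]$. Over other rings we use \emph{displays} with arbitrary Hodge slopes \cite{LZ,LauH}; see Subsection \ref{ss:settings}. Over an algebraically closed field the two notions agree. We write $\M(g)$ for the object with Frobenius $g\varphi$. We call $\M$ \emph{non-ordinary} if at least one geometric fibre is non-ordinary.

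\subsection{Aim and scope}
Let $\M$ be an $F$-crystal over an algebraically closed field. Vasiu \cite{CBP} showed that $\M(g)\cong\M$ whenever $g\equiv1$ modulo a large enough power $p^n$. The least such $n$ is the isomorphism number. In \cite{Va} he bounded it by an invariant of linear algebra, the level torsion, and predicted equality. Lau, Nicole and Vasiu \cite{LNV} proved the prediction for $p$-divisible groups, and obtained the optimal bound $\lfloor 2cd/(c+d)\rfloor$ in codimension $c$ and dimension $d$. Nie \cite{Nie} proved the analogue of the prediction in equal characteristic, and Xiao settled it for all $F$-crystals.

\begin{theorem}[{\cite[Theorem 1.2]{Xiao}}]\label{t:xiao}
The isomorphism number and the level torsion of a non-ordinary $F$-crystal over an algebraically closed field coincide.
\end{theorem}

These results, like the bounds for reductive groups in \cite{VW}, treat one geometric point at a time. The semicontinuity theorems of \cite{LNV} describe how the invariants of the fibres vary in a family. We ask instead which truncation determines the family itself.

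Let $\M$ be an $F$-crystal or a display over $R$. Its \emph{isomorphism number} $n_\M$ is the least $n\geq0$ such that $\M_B(g)$ is locally isomorphic to $\M_B$ for every $R$-algebra $B$ (perfect, in the case of $F$-crystals) and every automorphism $g\equiv 1\bmod p^n$ of the module of $\M_B$. Covers cannot be avoided here, since over $\F_p$ the determinant of $\varphi$ is an invariant.

Let $\varphi$ act on $H=\End(M)$ by conjugation. Let $O^+$ and $O^-$ consist of the elements of $H$ whose forward, respectively backward, orbit stays in $H$. The \emph{level torsion} $\ell_\M$ is the least $n$ such that locally
\[
p^nH\subset O^++O^-.
\]
Finally, let $\varepsilon_\M$ be the least $n$ such that $x-\varphi(x)=y$ is locally solvable in $H$ for every $y\in p^nH$, over every $R$-algebra. Precise definitions are in Subsection \ref{ss:inv}. Each invariant is $\infty$ if no $n$ exists. Over an algebraically closed field, $\ell_\M$ is the level torsion of Theorem \ref{t:xiao}.

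\begin{theorem}[Main Theorem]\label{t:main}
Let $\M$ be a non-ordinary $F$-crystal over a perfect ring, or a non-ordinary display over a noetherian ring. Then $n_\M=\ell_\M$.
\end{theorem}

The base may be singular or non-reduced, nothing is assumed about Newton polygons, and in the perfect case the Hodge polygon may vary as well. The next theorem treats arbitrary bases and shows that the noetherian hypothesis cannot be dropped. For $s\in\Spec R$, let $\ell_s$ be the level torsion of a geometric fibre at $s$.

\begin{theorem}\label{t:general}
Let $\M$ be a non-ordinary $F$-crystal over a perfect ring $R$, or a non-ordinary display over an arbitrary ring $R$.
\begin{enumerate}[(a)]
\item We have $n_\M=\varepsilon_\M$.
\item We have $n_\M<\infty$ if and only if the Newton polygon of $\M$ is locally constant.
\item If $n_\M<\infty$ and $R$ is perfect or regular, then $n_\M=\max_s\ell_s$. For $F$-crystals, the covers in the definition of $n_\M$ can be taken ind-\'etale.
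\item If $n_\M<\infty$, $R_{\mathrm{red}}$ is regular, and $a^{p^e}=0$ for all nilpotent $a\in R$, then $n_\M\leq e+\max_s\ell_s$.
\item There is an example over a local ring with $\ell_\M<n_\M<\infty$.
\end{enumerate}
\end{theorem}

For a $p$-divisible group $X$ over $R$, let $n_X$ be the least $n\geq1$ such that every $p$-divisible group $Y$ over an $R$-algebra $B$ with $Y[p^n]\cong X_B[p^n]$ is locally isomorphic to $X_B$. We obtain the bound of \cite{LNV} in families.

\begin{corollary}\label{c:pdiv}
Let $X$ be a non-ordinary $p$-divisible group over $R$ of codimension $c$ and dimension $d$. Then $n_X<\infty$ if and only if the Newton polygon of $X$ is locally constant. In that case, for $R$ and $e$ as in Theorem \ref{t:general}(d),
\[
n_X\leq\lfloor 2cd/(c+d)\rfloor+e.
\]
If $p$ is odd and $c=d=1$, this bound is attained for every $e$.
\end{corollary}

Thus the fibres do not determine $n_\M$ in general. Theorem \ref{t:rank2} gives an exact formula in rank $2$.

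\subsection{On the proof of the Main Theorem}
There are three steps.

\smallskip
\noindent\textbf{Step (1)}: Show that finiteness of any of the three invariants forces the Newton polygon to be locally constant, and compute $\ell_\M$ and $\varepsilon_\M$ over perfect rings. This is done in Section \ref{s:finite}.

\smallskip
\noindent\textbf{Step (2)}: Show that $\ell_\M=\varepsilon_\M$ over noetherian rings. A trace over a finite field turns solutions of $x-\varphi(x)=y$ into long pieces of orbits. Conversely, an orbit gives a solution in a ring of two-sided series.

\smallskip
\noindent\textbf{Step (3)}: Show that $n_\M=\varepsilon_\M$. Over a field one compares dimensions of automorphism groups of truncations, but dimensions do not see nilpotents. We construct instead one flat family of points in the relevant orbit, and then fill up the orbit by taking products; see Section \ref{s:classes}.

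\smallskip
\noindent\textit{Notes.} We use the results of \cite{Xiao} on geometric fibres. The use of closed orbits of unipotent groups comes from Gabber and Vasiu \cite{GV}, and the comparison with the image of $\varphi-1$ appears in \cite{Nie}. The series of Step (2) extend those of \cite[Section 8]{LNV}, and their exponents have bounded digit sums, as in \cite{Ked}. Lemma \ref{l:constant} is essentially known, and its sources are given there.

\section{$F$-truncations over a base}

\subsection{$F$-crystals and displays}\label{ss:settings}
Our questions are local, so we take $M=W(R)^r$. For an $R$-algebra $B$ put
\[
H(B)=\Mat_r(W(B)),\qquad H_n(B)=\Mat_r(V^nW(B)),
\]
and let $E_{ij}$ be the matrix units. We work in two settings. In each we define a $W(B)$-algebra $N(B)$ with ring homomorphisms $\iota,\varphi:N(B)\to H(B)$, the first linear and the second $\sigma$-linear.

\smallskip
\noindent\textbf{(I)} \emph{$\M$ is an $F$-crystal over a perfect ring $R$.} We evaluate $N$ only on perfect algebras. The rule $x\mapsto\varphi x\varphi^{-1}$ is an automorphism $\varphi$ of $H(B)[1/p]$. We put $N(B)=H(B)\cap\varphi^{-1}(H(B))$, and $\iota$ is the inclusion.

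\smallskip
\noindent\textbf{(II)} \emph{$\M$ is a display over $R$.} It is given by integers $e_1,\dots,e_r$ and a matrix $u\in\GL_r(W(R))$. Its Frobenius is $u\Delta\sigma$, where $\Delta=\mathrm{diag}(p^{e_i})$, and $\M(g)$ is given by $gu$. Put
\[
N(B)=\bigl(\Mat_r(\Z_p)\cap\Delta^{-1}\Mat_r(\Z_p)\Delta\bigr)\otimes_{\Z_p}W(B).
\]
On the evident basis $Z_{ij}$, the two maps are
\begin{equation}\label{e:maps}
\iota(aZ_{ij})=p^{\max(e_j-e_i,0)}aE_{ij},\qquad
\varphi(aZ_{ij})=p^{\max(e_i-e_j,0)}\sigma(a)\,uE_{ij}u^{-1}.
\end{equation}
Adding a constant to all $e_i$ changes nothing here.

\smallskip
In both settings, an isomorphism $\M_B\to\M_B(g)$ is a unit $h\in N(B)$ with
\[
\iota(h)=g\varphi(h).
\]
In the usual display group \cite{LauH}, the coordinate at an entry with $e_j>e_i$ is $\sigma(a)$ rather than $a$. Since $\sigma$ is locally surjective, this gives the same notion of local isomorphism. By Cayley--Hamilton, $h\in N(B)$ is a unit as soon as $\iota(h)$ is invertible modulo $V$. On perfect algebras, (II) is a special case of (I). We write $\psi=\iota-\varphi$.

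\subsection{The three invariants}\label{ss:inv}
Call a sequence $(z_i)$ in $N(B)$ an \emph{orbit} if $\iota(z_i)=\varphi(z_{i-1})$ for all consecutive terms. Let $O^+(B)$ be the set of $\iota(z_0)$ for orbits $(z_i)_{i\geq0}$, and $O^-(B)$ the set of $\varphi(z_{-1})$ for orbits $(z_i)_{i<0}$. In (I) this means $O^\pm=\bigcap_{i\geq0}\varphi^{\mp i}(H)$. An element $y$ lies in $O^++O^-$ if and only if the system
\begin{equation}\label{e:system}
\iota(z_0)-\varphi(z_{-1})=y,\qquad \iota(z_i)-\varphi(z_{i-1})=0\quad(i\in\Z,\ i\neq0)
\end{equation}
has a solution. The numbers $n_\M$, $\varepsilon_\M$, $\ell_\M$ are the least $n\geq 0$ for which the following conditions, respectively, hold for all $B$.
\begin{itemize}
\item[$(A_n)$] Every invertible $g\in1+H_n(B)$ is locally $\iota(h)\varphi(h)^{-1}$ with $h\in N^\times$.
\item[$(B_n)$] Every $y\in H_n(B)$ is locally $\psi(x)$ with $x\in N$.
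\item[$(C_n)$] For every $y\in H_n(B)$, the system \eqref{e:system} is locally solvable.
\end{itemize}
Let $(C_n^{\mathrm{fin}})$ ask only that each finite subsystem be locally solvable. All four conditions are stable under base change. They also pass from a display over $R$ to its $F$-crystal over $R^{\pf}$, because the perfection of a cover of a perfect ring is again a cover. If $(z_i)$ solves \eqref{e:system} for $y$, then locally $(\sigma^i(a)z_i)$ solves it for $ay$. So it suffices to check $(C_n)$ on the elements $p^nE_{ij}\in H(R)$.

\begin{lemma}\label{l:trace}
$(B_n)$ implies $(C_n^{\mathrm{fin}})$.
\end{lemma}
\begin{proof}
Let $y\in H_n(B)$ and $m\geq1$. We may assume $\F_{p^m}\subset B$. Choose bases $(a_j)$ and $(b_j)$ of $W(\F_{p^m})$ over $\Z_p$ that are dual for the trace. Then $\sum_ja_j\sigma^i(b_j)$ is $1$ if $m\mid i$, and $0$ otherwise. Locally solve $\psi(x_j)=a_jy$, and put $z_i=\sum_j\sigma^i(b_j)x_j$. We get
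\[
\iota(z_i)-\varphi(z_{i-1})=\sum_j\sigma^i(b_j)a_j\,y,
\]
so \eqref{e:system} holds for $|i|<m$.
\end{proof}

\subsection{Reduction to one level}
Let $(A'_n)$ and $(B'_n)$ be the conditions $(A_n)$ and $(B_n)$ with equality replaced by congruence modulo $H_{n+1}$.

\begin{lemma}\label{l:approx}
Let $n\geq1$. Then $(B'_n)$ implies $(B_n)$; in (I) this remains true if only ind-\'etale covers are allowed. Moreover, $(A'_n)$ and $(B_n)$ together imply $(A_n)$.
\end{lemma}
\begin{proof}
An element of $H_{n+j}$ is locally $p^jy$ with $y\in H_n$, and in (I) no cover is needed for this. By $(B'_n)$ it is locally congruent to some $\psi(p^jx)$ modulo $H_{n+j+1}$. The successive corrections converge over the union of a tower of covers. This proves $(B_n)$.

For $(A_n)$ we may replace $g$ by $\iota(h)^{-1}g\varphi(h)$. By $(A'_n)$ we reach $g\in1+H_{n+1}$. Suppose that $g\in1+H_{n+j}$ with $j\geq1$. Locally $g=1+p^j\psi(x)$. For $h=1+p^jx$ we have
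\[
g\varphi(h)-\iota(h)=p^{2j}\psi(x)\varphi(x)\in H_{n+j+1}.
\]
We continue in this way, and the product of the elements $h$ converges.
\end{proof}

\subsection{Geometric fibres}\label{ss:fibres}
Let $k$ be an algebraically closed field over $s\in\Spec R$. Vasiu's level module is a lattice $O_+\oplus O_0\oplus O_-$ in $H(k)$, whose summands lie in the parts of positive, zero and negative slope. By \cite[Lemma 2.4]{Va},
\begin{equation}\label{e:vasiu}
O^+(k)=O_+\oplus O_0,\qquad O^-(k)=O_0\oplus O_-.
\end{equation}
These lattices commute with extensions of algebraically closed fields, and homomorphisms of $F$-crystals do not change under such extensions. Together with Theorem \ref{t:xiao}, this gives:
\begin{equation}\label{e:lower}
\text{each of $(A_n)$ and $(C_n)$ implies that $n\geq\ell_s$ for all $s$.}
\end{equation}
We have $\ell_s=0$ at ordinary points. At the other points $\ell_s\geq1$, by Theorem \ref{t:xiao} and \cite[Lemma 2.3]{Va}. We also use \cite[Theorem 5.4]{Xiao} in the following form:
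\begin{equation}\label{e:finite}
\text{if $n\geq\ell_s$, then $\psi^{-1}(H_{n+1}(k))$ has finite image in $H(k)/pH(k)$.}
\end{equation}

\section{Isomorphism classes of $F$-truncations}\label{s:classes}

Fix $n\geq1$. Let $\A=\Spec P$ be the affine space of $r\times r$ matrices over $R$, and $v\in\A(P)$ the universal matrix. For a power $q$ of $p$, we write $w^{(q)}$ for the entrywise $q$-th power of a matrix $w$. We call $w\in\A(C)$ \emph{dominant} if the image of $w:\Spec C\to\A$ contains the generic point of every fibre of $\A\to\Spec R$.

\subsection{The group action}
The set $\E(B)=\psi^{-1}(H_n(B))$ is a subring of $N(B)$, and $\E(B)^\times=\E(B)\cap N(B)^\times$. For $x\in\E(B)$ put $\bar x=(\iota(x)\bmod V)^{(p^n)}$, and let $\delta(x)\in\A(B)$ be the matrix of $n$-th Witt coordinates of $\psi(x)$. Then $x\mapsto\bar x$ is a ring homomorphism and $\delta$ is additive. From $\psi(xx')=\psi(x)\iota(x')+\varphi(x)\psi(x')$ we get $\delta(xx')=\delta(x)\bar x'+\bar x\delta(x')$. Hence $\E^\times$ acts on $\A$ by the affine transformations
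\[
h\cdot w=\bar hw\bar h^{-1}+o(h),\qquad o(h)=\delta(h)\bar h^{-1}.
\]
The matrix $o(h)$ consists of the $n$-th Witt coordinates of $\iota(h)\varphi(h)^{-1}-1$. Thus $(A'_n)$ says that $o$ is locally surjective, and $(B'_n)$ says that $\delta$ is.

Over a perfect field, the characteristic polynomial of $\varphi(h)$ is obtained from that of $\iota(h)$ by applying $\sigma$. For $h\in\E^\times$ the two agree modulo $p$. Therefore, over any field, the linear part of the action of $h$ has all its eigenvalues in $\overline{\F}_p$.

\begin{lemma}\label{l:generic}
Let $k\subset K$ be algebraically closed fields over $s\in\Spec R$, let $n\geq\ell_s$, and let $h\in\E(K)^\times$. The entries of $\delta(h)$ are algebraically independent over $k$ if and only if those of $o(h)$ are.
\end{lemma}
\begin{proof}
Let $\tau\in\mathrm{Aut}(K/k)$. If $\tau$ fixes $\delta(h)$, then $\delta(\tau h-h)=0$. If $\tau$ fixes $o(h)$, then $h^{-1}\tau h$ fixes $0\in\A$, so $\delta(h^{-1}\tau h)=0$. In either case \eqref{e:finite} leaves finitely many possibilities for $\tau\bar h$. So $\bar h$ is algebraic over both $k(\delta(h))$ and $k(o(h))$, and these two fields have the same algebraic closure.
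\end{proof}

\subsection{Flat families}

\begin{lemma}\label{l:flat}
Let $C$ be a flat $R$-algebra and let $w\in\A(C)$ be dominant. Assume one of the following.
\begin{enumerate}[(1)]
\item $R$ is noetherian.
\item $R$ is a valuation ring.
\item $C$ is flat over a smooth $R$-algebra $C_0$, and $w^{(q)}$ comes from $\A(C_0)$ for some $q$.
\end{enumerate}
Then there is a $C$-algebra $C'$ such that $w:\Spec C'\to\A$ is flat and $\Spec C'\to\Spec R$ is surjective. In (2) and (3), $C'$ is perfect if $C$ is.
\end{lemma}
\begin{proof}
Regard $C$ as a $P$-algebra through $w$. For a prime $\mathfrak p$ of $R$, let $Q$ be the localization of $P$ at $\mathfrak pP$, and put $C_Q=C\otimes_PQ$. The ring $C_Q$ is flat over $R$, and $C_Q/\mathfrak pC_Q$ is a non-zero vector space over the field $Q/\mathfrak pQ$.

(1) By \cite[Tag 06A5]{St}, $C_Q/\mathfrak p^jC_Q$ is flat over $Q/\mathfrak p^jQ$ for all $j$. So the $\mathfrak p$-adic completion of $C_Q$ is faithfully flat over $Q$, by \cite[Tag 0912]{St}. Let $C'$ be the product of these completions over all $\mathfrak p$. It is flat over $P$ because $P$ is noetherian.

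(2) Let $\mathfrak p$ be maximal and take $C'=C_Q$. The ring $Q$ is a valuation ring, and each of its elements is a unit times an element of $R$. So $C_Q$ is torsion free, hence faithfully flat, over $Q$.

(3) Let $f:\Spec C_0\to\A$ induce $w^{(q)}$. By the fibrewise criterion of flatness, the flat locus $U$ of $f$ is determined on the fibres over $R$, and contains all points above generic points of fibres of $\A$. It is open, and it is quasi-compact because $C_0$ and $f$ descend to a noetherian subring of $R$. Write $U$ as a finite union of sets $\Spec C_0[1/f_i]$, and put $C'=\prod_iC[1/f_i]$. Then $\Spec C'$ surjects onto $\Spec R$, and $C'$ is flat over $P_0=R[v^{(q)}]\subset P$.

It remains to show that a $P$-module $X$ which is flat over $P_0$ is flat over $P$. Since $P$ is finite free over $P_0$ and $\mathrm{Hom}_{P_0}(P,P_0)\cong P$, the map
\[
X\longrightarrow\mathrm{Hom}_{P_0}(P,X)\cong P\otimes_{P_0}X
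\]
embeds $X$ in a flat $P$-module. It splits over $P_0$, so its cokernel is again flat over $P_0$. By iteration, $X$ is an $r^2$-th syzygy in a flat resolution of a $P$-module that is flat over $R$. Such a module has flat dimension at most $r^2$, by the Koszul resolution of the diagonal. Hence $X$ is flat.
\end{proof}

\subsection{Orbits}

\begin{proposition}\label{p:orbit}
Let $C$ be a flat $R$-algebra. Let $w=\delta(x)$ with $x\in\E(C)$, respectively $w=o(h)$ with $h\in\E(C)^\times$. Suppose that $w$ is dominant and that one of the hypotheses of Lemma \ref{l:flat} holds, with (1) allowed only in setting (II). Then $(B'_n)$, respectively $(A'_n)$, holds.
\end{proposition}
\begin{proof}
Let $\mathrm{Aff}$ be the group of affine transformations of $\A$, and $m$ its relative dimension. Let $\Gamma\subset\mathrm{Aff}$ be the subgroup functor of translations by $\delta(\E)$, respectively the image of $\E^\times$. Lemma \ref{l:flat} gives an affine scheme $S$ surjecting onto $\Spec R$ and an element $\gamma\in\Gamma(S)$ such that $\gamma\cdot0:S\to\A$ is flat. With products taken over $R$, define
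\begin{align*}
\pi:S^{2m}&\to\mathrm{Aff},& \pi(z_1,\dots,z_{2m})&=\gamma(z_1)\gamma(z_2)^{-1}\cdots\gamma(z_{2m-1})\gamma(z_{2m})^{-1},\\
f:S^{4m+1}&\to\A,& f(z',z'',z)&=\pi(z')\pi(z'')\gamma(z)\cdot0.
\end{align*}
It suffices to show that $f$ is faithfully flat. Its pullback along a point of $\A(B)$, perfected in setting (I), is then the required cover of $B$.

The map $f$ is the composite of the flat map $S^{4m}\times S\to S^{4m}\times\A$, an automorphism, and a flat projection. So it is flat.

For surjectivity, fix an algebraically closed field $k$ over $R$. By flatness, some $z\in S_k$ lies above the generic point of $\A_k$. Let $Y\subset\mathrm{Aff}_k$ be the closure of $\gamma(z)$. The closures of the sets $(YY^{-1})^j$ are irreducible and increase with $j$. For $j\geq m$ they equal a connected closed subgroup $G$, whose generic point is in the image of $\pi$. The eigenvalues of the linear part of this generic point lie in $\overline{\F}_p$. So the characteristic polynomial is constant on $G$, and $G$ is unipotent.

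For $y\in Y(k)$ we have $Y\subset Gy$, so the orbit $Gy\cdot0$ is dense in $\A_k$. Orbits of unipotent groups on affine varieties are closed \cite[Proposition 2.4.14]{Sp}. Hence $G$ is transitive on $\A_k$. After a field extension, any point of $\A_k$ therefore has the form $g\gamma(z)\cdot0$ with $g\in G$. After a further extension, $g=\xi\cdot(\xi^{-1}g)$ with both factors above the generic point of $G$, and both factors lift through $\pi$. Thus $f$ is surjective.
\end{proof}

\section{Finiteness of the invariants}\label{s:finite}

We use Grothendieck's specialization theorem \cite[Theorem 2.3.1]{Katz}: the locus where the Newton (or Hodge) polygon lies on or above a given polygon is closed and constructible.

\subsection{Constant Newton polygons}
Let $D$ be an isocrystal over $\F_p$, and put $D_B=D\otimes_{\Z_p} W(B)$. If $B\supset\overline{\F}_p$ is perfect, then
\begin{equation}\label{e:rigid}
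\End_\varphi(D_B)=\{\text{continuous maps }\Spec B\to\End_\varphi(D_{\overline{\F}_p})\}.
\end{equation}
Indeed, the parts of $\End(D)$ of non-zero slope have no invariants at any point, the part of slope zero has a basis of invariants over $\overline{\F}_p$, and $W(B)^\sigma$ is the ring of continuous maps $\Spec B\to\Z_p$.

The next lemma is contained in \cite[Theorem 2.11]{HK} for normal bases; compare also \cite[Theorem I.2.1]{FS}. We prove the form we need by the method of Oort and Zink \cite{OZ}.

\begin{lemma}\label{l:constant}
Let $\M$ be an $F$-crystal over a perfect ring $R$ whose Newton polygon at every point is that of $D$. Then $\M_B[1/p]\cong D_B$ for some ind-\'etale cover $B$ of $R$.
\end{lemma}
\begin{proof}
We may assume $R\supset\overline{\F}_p$. Write the slopes as $a_i/m$ with integers $a_i$. Call a projective lattice in $M[1/p]$ \emph{good} if the Hodge and Newton polygons of $\varphi^m$ on it agree at every point.

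Suppose first that a good lattice $\Lambda$ exists. By the Newton--Hodge decomposition over perfect rings \cite[Theorems 2.4.2 and 2.5.1]{Katz}, $\Lambda=\bigoplus\Lambda_i$ with $p^{-a_i}\varphi^m$ bijective on $\Lambda_i$. Over an ind-\'etale cover, $\Lambda_i$ has a basis fixed by this operator. The fixed vectors of $\Lambda_i[1/p]$ then form a continuous family of modules over the semisimple twisted algebra $\Q_{p^m}[\varphi]/(\varphi^m-p^{a_i})$. Such a family is locally constant, and the lemma follows in this case.

In general, the Hodge polygon never lies above the Newton polygon. So the good lattices between $p^cM$ and $p^{-c}M$ form a closed constructible subscheme $Y_c$ of a Witt vector Grassmannian. By \cite[Theorem 8.3]{BS}, $Y_c$ is the perfection of a finitely presented projective $R$-scheme. Over an algebraically closed field, good lattices exist, and each is spanned by its intersections with the finite-dimensional $\Q_p$-spaces $\ker(\varphi^m-p^{a_i})$. Hence $Y_c$ has finite fibres. By compactness of the constructible topology, it surjects onto $\Spec R$ for large $c$.

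Let $A$ be a strict henselization of $R$, with residue field $k$. Then $Y_c\otimes A$ is the spectrum of a finite product of strictly henselian perfect local rings $A_j$, integral over $A$. By the first case and \eqref{e:rigid}, a fixed isomorphism $\M_k[1/p]\cong D_k$ extends to each $A_j$. The extensions agree over the local rings $A_j\otimes_AA_{j'}$, again by \eqref{e:rigid}. Functions descend along integral surjections of perfect schemes \cite[Theorem 4.1]{BS}, so $\M_A[1/p]\cong D_A$. This gives an $A$-point of some $Y_{c'}$, which spreads to an \'etale neighbourhood. We are now in the first case.
\end{proof}

\begin{proposition}\label{p:perfect}
In setting (I), suppose that the Newton polygon is locally constant. Then the $\ell_s$ are bounded. For $n\geq\max_s\ell_s$ the condition $(C_n)$ holds. If also $n\geq1$, then $(B_n)$ holds with ind-\'etale covers.
\end{proposition}
\begin{proof}
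By Lemma \ref{l:constant} we may assume $\M[1/p]=D_R$. Write $\End(D)=L^+\oplus L^-$, with slopes $\geq0$ and $<0$ respectively. Choose $\Z_p$-lattices $\Lambda^\pm\subset L^\pm$ stable under $\varphi^{\pm1}$. As $(\Lambda^+\oplus\Lambda^-)\otimes W(R)$ is commensurable with $H(R)$, the $\ell_s$ are bounded.

Let $y=y^++y^-\in p^nH(B)$ be decomposed accordingly. By \eqref{e:vasiu}, the elements $\varphi^{\pm i}(y^\pm)$ with $i\geq0$ are integral at every point. As $B$ is reduced, they are integral. So $y^\pm\in O^\pm(B)$, which gives $(C_n)$.

We have $y^-=\psi(-\sum_{i\geq1}\varphi^{-i}(y^-))$. Scale $\Lambda^+$ so that $y^+\in\Lambda^+\otimes W(B)$, and choose $j$ with $p^j\Lambda^+\otimes W(B)\subset H_{n+1}(B)$. Modulo $p^j$, all $\varphi^i(y^+)$ with $i\geq 0$ lie in $\Lambda^+\otimes W_j(B_0)$ for one finitely generated subring $B_0\subset B$. The ring $W_j(B_0)$ is noetherian, so there is a relation
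\[
\varphi^m(y^+)\equiv\sum_{i<m}c_i\varphi^i(y^+)\pmod{p^j\Lambda^+\otimes W(B)}.
\]
Let $T$ be its companion matrix. The element $x=\sum_{i<m}a_i\varphi^i(y^+)$ lies in $N$. It satisfies $\psi(x)\equiv y^+$ modulo $H_{n+1}$ if the vector $a=(a_i)$ satisfies $a-T\sigma(a)=(1,0,\dots,0)$ in $W_j^m$. The endomorphism $a\mapsto a-T\sigma(a)$ of the smooth group scheme $W_j^m$ has the identity as its differential. As the fibres of $W_j^m$ are connected, it is \'etale and surjective. This proves $(B'_n)$ with ind-\'etale covers, and Lemma \ref{l:approx} applies.
\end{proof}

\begin{proposition}\label{p:upper}
In setting (II), suppose that the Newton polygon is locally constant, and put $n=\max(1,\max_s\ell_s)$. Then $\varepsilon_\M<\infty$. If $R$ is perfect or regular, then $\varepsilon_\M\leq n$. For $R$ and $e$ as in Theorem \ref{t:general}(d), $\varepsilon_\M\leq n+e$.
\end{proposition}
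\begin{proof}
Let $\M^{(e)}$ be the base change of $\M$ by the $p^e$-th power map of $R$. We claim that $(B_n)$ for $\M^{(e)}$ implies $(B_{n+e})$ for $\M$. Let $y\in H_n$. A local solution for $\M^{(e)}$ with right side $\sigma^e(y)$ is locally of the form $\sigma^e(x)$. Then $\sigma^e(y-\psi(x))=0$. Since $p^e=V^e\sigma^e$, we get $p^ey=\psi(p^ex)$, as claimed.

Apply Proposition \ref{p:perfect} over $P^{\pf}$. We get an ind-\'etale cover $C$ of $P$ such that the congruence $\psi(x)\equiv V^n[v]\bmod H_{n+1}$ is solvable over $C^{\pf}$. If $R$ is perfect or regular, then $P\to P^{\pf}$ is a cover (by Kunz's theorem in the regular case). So $(B'_n)$ holds, and hence $(B_n)$.

In general the congruence is a finite system of polynomial equations. For some $e$, it becomes solvable over $C$ after its coefficients are raised to the power $p^e$. As $v\mapsto v^{(p^e)}$ is faithfully flat, $\M^{(e)}$ satisfies $(B'_n)$, and the claim gives $\varepsilon_\M<\infty$. In the situation of Theorem \ref{t:general}(d), $\M^{(e)}$ is a base change of $\M_{R_{\mathrm{red}}}$, so the claim applies with the given $e$.
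\end{proof}

\subsection{Varying Newton polygons}

\begin{proposition}\label{p:newton}
If one of $(A_n)$, $(B_n)$, $(C_n)$ holds for some $n$, then the Newton polygon of $\M$ is locally constant.
\end{proposition}
\begin{proof}
We may assume $n\geq1$. By constructibility it suffices to treat one specialization. So we may work in (I) over a perfect valuation ring $R$, with generic point $\eta$ and closed point $s$.

Suppose $(A_n)$ holds. Then $o(h)=v$ for some $h$ over a cover of $P^{\pf}$. By \eqref{e:lower} and Lemma \ref{l:generic}, $\delta(h)$ is dominant. Proposition \ref{p:orbit} and Lemma \ref{l:approx} give $(B_n)$. By Lemma \ref{l:trace}, we may therefore assume $(C_n^{\mathrm{fin}})$ in all cases.

Put $O_m^\pm=\bigcap_{0\leq i\leq m}\varphi^{\mp i}(H)$. At a point $\xi$ with Newton slopes $\nu_1\leq\dots\leq\nu_r$, let $\lambda_m(\xi)$ be the length of $H(\kappa)/O_m^+(\kappa)$ for any perfect field $\kappa$ over $\xi$. Put
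\[
d(\xi)=\sum_{i<j}(\nu_j-\nu_i)=(r-1)\sum_{i=1}^r\nu_i-2\sum_{i=1}^{r-1}(\nu_1+\dots+\nu_i).
\]
Replacing $H(\kappa)$ by another lattice changes $\lambda_m(\xi)$ by an amount bounded in $m$. For a lattice $\Lambda^+\oplus\Lambda^-$ as in Proposition \ref{p:perfect}, the corresponding sublattice is $\Lambda^+\oplus\varphi^{-m}\Lambda^-$. So $\lambda_m(\xi)-md(\xi)$ is bounded. By Grothendieck's theorem $d(s)\leq d(\eta)$, with equality only if the polygons agree. It thus suffices to bound $\lambda_m(\eta)-\lambda_m(s)$ from above.

Choose $c$ with $p^cH\subset N$, and fix $m$. There is a perfect local cover $(B,\mathfrak m,\kappa)$ of $R$ with $p^nH(B)\subset O_m^+(B)+O_m^-(B)$. Let $x\in O_m^+(\kappa)$, and lift $\varphi^i(x)$ to $x_i\in H(B)$ for $0\leq i\leq m$. For $i\geq 1$ the matrix $p^{n+c}(x_i-\varphi(x_{i-1}))$ has entries in $p^nW(\mathfrak m)$. So it equals $y_i^++y_i^-$ with $y_i^\pm\in W(\mathfrak m)O_m^\pm(B)$. Put $\tilde x=p^{n+c}x_0+\sum_{i=1}^m\varphi^{-i}(y_i^-)$. For $0\leq j\leq m$,
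\[
\varphi^j(\tilde x)=p^{n+c}x_j-\sum_{i\leq j}\varphi^{j-i}(y_i^+)+\sum_{i>j}\varphi^{j-i}(y_i^-)\in H(B).
\]
Thus $\tilde x\in O_m^+(B)$, and it lifts $p^{n+c}x$.

Apply this to a basis of $O_m^+(\kappa)$. The determinant of the $r^2$ lifts has valuation $\lambda_m(s)+(n+c)r^2$ at the closed point of $B$. Its valuation at a point above $\eta$ is at most this number, and at least $\lambda_m(\eta)$. Hence $\lambda_m(\eta)-\lambda_m(s)\leq(n+c)r^2$.
\end{proof}

\section{Proof of the Main Theorem}

\subsection{The inequality $\ell_\M\leq\varepsilon_\M$}\label{ss:le}
Let $R$ be noetherian and assume $(B_n)$. Let $y\in H_n(R)$. By Lemma \ref{l:trace} there are covers $B_m$ of $R$ over which \eqref{e:system} is solvable for $|i|<m$. The ring $\varinjlim_j\prod_{m\geq j}B_m$ is a cover of $R$, since products of flat modules over a noetherian ring are flat. The functor $N$ commutes with products, and each equation holds over almost all $B_m$. So the whole system is solvable over this ring, and $(C_n)$ holds.

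Apply this to the geometric fibres. By \eqref{e:lower}, over any base, $(B_n)$ also implies that $n\geq\ell_s$ for all $s$.

\subsection{The inequality $\varepsilon_\M\leq\ell_\M$}\label{ss:ge}
Let $\M$ be a display over a noetherian ring $R$, and assume $(C_n)$ with $n\geq1$. We prove $(B_n)$. Choose a cover $B$ of $R$ over which \eqref{e:system} is solvable for all $y=p^nE_{ab}$.

Let $\Sigma_d\subset\Z[1/p]$ be the set of sums of at most $d$ terms $p^i$ with $i\in\Z$. A number $\alpha>0$ has only finitely many such expressions, by induction on $d$, because the largest term lies between $\alpha/d$ and $\alpha$. Therefore the formal series $\sum b_\alpha t^\alpha$ over $B$ with support in some $\Sigma_d$ form a ring $\mathcal B$. It is a union of products of copies of $B$, so it is flat over $R$. Say that a sequence in $\mathcal B$ converges if its supports lie in one $\Sigma_d$ and each coefficient is eventually constant. Sums and products respect such limits.

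Let $(z_i)$ solve \eqref{e:system} for $y$, and put $x_m=\sum_{|i|\leq m}[t^{p^i}]z_i$. Then
\[
\psi(x_m)=[t]y+[t^{p^{-m}}]\iota(z_{-m})-[t^{p^{m+1}}]\varphi(z_m).
\]
The $j$-th Witt coordinates of $\sum_{|i|\leq m}[T_i]z_i$ are homogeneous polynomials of degree $p^j$ in the $T_i$, and increasing $m$ only adds monomials that involve new variables. So the coordinates of $x_m$ converge, with supports in $\Sigma_{p^j}$. The coordinates of the two error terms tend to $0$. The limit $x\in N(\mathcal B)$ therefore satisfies $\psi(x)=[t]y$. For $y=p^nE_{ab}$ we get $\delta(x)=t^{p^n}E_{ab}$.

Let $C$ be the tensor product over $R$ of $r^2$ copies of $\mathcal B$, with variables $t_{ab}$. Adding the solutions gives $x\in\E(C)$ with $\delta(x)=(t_{ab}^{p^n})$. Taking coefficients is $R$-linear and $B$ is faithfully flat, so $k[t_{ab}]\to C\otimes_Rk$ is injective for every field $k$ over $R$. Thus $\delta(x)$ is dominant. Proposition \ref{p:orbit} and Lemma \ref{l:approx} give $(B_n)$.

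\subsection{The equality $n_\M=\varepsilon_\M$}\label{ss:eq}
We work in either setting, over any base, and show that $(A_n)$ and $(B_n)$ are equivalent for $n\geq1$. By Proposition \ref{p:newton}, \eqref{e:lower} and Subsection \ref{ss:le}, we may assume that the Newton polygon is constant and that $n\geq\ell_s$ for all $s$.

\begin{lemma}\label{l:etale}
Let $C$ be a cover of $P$ and let $x\in N(C)$. Suppose that $\psi(x)=V^n[v]$, or that $x$ is a unit with $\iota(x)=(1+V^n[v])\varphi(x)$. After replacing $C$ by an ind-\'etale cover, there are an \'etale $P$-algebra $C_0$, a flat $P$-homomorphism $C_0\to C$ and a power $q$ of $p$ such that $\bar x^{(q)}$ comes from $C_0$.
\end{lemma}
\begin{proof}
Choose an ind-\'etale cover $P'\supset\overline{\F}_p$ of $P$ such that $\M[1/p]$ becomes constant over $P'^{\pf}$. In the first case we also arrange, by Proposition \ref{p:perfect}, that $\psi(x_0)=V^n[v]$ has a solution over $P'^{\pf}$. In the second case $\M(1+V^n[v])$ has the same constant Newton polygon as $\M$. We then arrange that its isocrystal becomes constant too, and put $x_0=0$. Replace $C$ by $C\otimes_PP'$.

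Over $C^{\pf}$, the element $x-x_0$ is a homomorphism of constant isocrystals. By \eqref{e:rigid} it is a continuous function, so it is congruent modulo $pH$ to a locally constant one. Hence $C$ is a finite product of rings $C_i$ such that over $C_i^{\pf}$ the entries of $\bar x$ come from $P'^{\pf}$. For large $q$, their $q$-th powers in $C_i$ come from $P'$, and so from an \'etale $P$-algebra $P_i$. Take $C_0=\prod P_i$. As $C_0$ is \'etale over $P$ and $C$ is flat over $P$, the map $C_0\to C$ is flat.
\end{proof}

Assume $(A_n)$. Choose a unit $h$ as in the second case of Lemma \ref{l:etale}. Then $o(h)=v$, so $\delta(h)=v\bar h$ is dominant by Lemma \ref{l:generic}, and $\delta(h)^{(q)}$ comes from $C_0$. Proposition \ref{p:orbit} and Lemma \ref{l:approx} give $(B_n)$.

Assume $(B_n)$. Choose $x$ as in the first case of Lemma \ref{l:etale}, so that $\delta(x)=v$. Let $x_1,x_2$ be its two images over $C\otimes_RC$, and put
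\[
h=1+x_1-x_2,\qquad C_1=(C\otimes_RC)[1/\det\bar h].
\]
Then $h\in\E(C_1)^\times$. The ring $C_1$ is flat over a principal localization of $C_0\otimes_RC_0$, and $o(h)^{(q)}$ comes from this smooth $R$-algebra.

To see that $o(h)$ is dominant, let $k$ be an algebraically closed field over $R$. Let $\kappa$ be the residue field of a point of $C\otimes_Rk$ above the generic point of $\A_k$. In the domain $\kappa\otimes_k\kappa$ we have $\det\bar h\neq0$, because multiplication $\kappa\otimes_k\kappa\to\kappa$ sends it to $1$. The entries of $\delta(h)=v\otimes1-1\otimes v$ are algebraically independent over $k$. By Lemma \ref{l:generic}, so are those of $o(h)$. Now Proposition \ref{p:orbit} gives $(A'_n)$, and Lemma \ref{l:approx} gives $(A_n)$.

\subsection{Conclusion}
\begin{proof}[Proof of Theorem \ref{t:main} and Theorem \ref{t:general}(a)--(d)]
All three invariants are at least $\sup_s\ell_s$, which is positive because $\M$ is non-ordinary. So Subsection \ref{ss:eq} proves (a). Propositions \ref{p:perfect}, \ref{p:upper} and \ref{p:newton} then give (b), (d) and the formula in (c).

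For displays over noetherian rings, $\ell_\M=\varepsilon_\M$ by Subsections \ref{ss:le} and \ref{ss:ge}. For $F$-crystals over perfect rings, both numbers equal $\max_s\ell_s$ if the Newton polygon is locally constant, and both are infinite otherwise. This proves Theorem \ref{t:main}.

For the last assertion of (c), let $B$ be perfect and $g\equiv1\bmod p^{n_\M}$. After an ind-\'etale cover, $B\supset\overline{\F}_p$ and the isocrystals of $\M_B$ and $\M_B(g)$ are constant. For $s\in\Spec B$, the two $F$-crystals become isomorphic over a local cover of $B_s$. By \eqref{e:rigid}, the isomorphism is a constant isomorphism $\gamma$ of isocrystals. Integrality of $\gamma$ and $\gamma^{-1}$ is the vanishing of finitely many elements of $B$. These vanish in $B_s$, and hence on a Zariski neighbourhood of $s$.
\end{proof}

If all fibres are ordinary, the same proofs apply after each invariant is replaced by its maximum with $1$.

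\section{Application to rank $2$ and to $p$-divisible groups}

Put $a_n=2(p^n-1)/(p-1)$, so that $a_0=0$ and $a_{n+1}=pa_n+2$. The reader may compare these exponents with Keating's results on lifting endomorphisms \cite{Kea}.

\begin{theorem}\label{t:rank2}
Let $R\neq0$ be noetherian, let $t\in R$ be nilpotent, and put $\tau=[t]$. Let $\M$ be the display with $(e_1,e_2)=(0,1)$ and $u=\left(\begin{smallmatrix}\tau&1\\1&0\end{smallmatrix}\right)$. Then
\[
n_\M=\min\{n\mid t^{a_n}=0\}.
\]
\end{theorem}
\begin{proof}
The fibres are supersingular, so it suffices to compute $\ell_\M$. The image of $\iota$ is locally $H^\circ=\{x\in H\mid x_{12}\in VW\}$. We have $\varphi=\Phi\circ\iota$ for the $\sigma$-linear map $\Phi:H^\circ\to H$ given by
\[
\Phi\begin{pmatrix}\alpha&V\beta\\ \gamma&\omega\end{pmatrix}=
\begin{pmatrix}\sigma\omega+\tau\beta&\tau\sigma(\alpha-\omega)+p\sigma\gamma-\tau^2\beta\\ \beta&\sigma\alpha-\tau\beta\end{pmatrix}.
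\]
Call $x$ \emph{stable} if all iterates $\Phi^j(x)$ are defined. This means that $x$ is locally in $O^+$.

If $t^2=0$, the set $\{x\in H^\circ\mid\sigma(\alpha-\omega)\in pW\}$ contains $pH$ and is preserved by $\Phi$. So in general $pH$ is stable modulo $t^2$.

We claim that if $x$ is stable modulo an ideal $I$ with $t^2c^p=0$ for all $c\in I$, then $px$ is stable. Let $c\in I$ and let $w$ be stable modulo $t^2$. Write $w=w^\circ+[b]E_{12}$ with $w^\circ\in H^\circ$ and $b\in(t^2)$. Then $[c^p]w=[c^p]w^\circ$ is sent to $[c^{p^2}]\Phi(w^\circ)$, which has the same form. So $[c^p]w$ is stable. Taking $w=\Phi(pE_{12})$ shows that $p[c]E_{12}$ is stable. Now write $x=x^\circ+[c]E_{12}$ with $x^\circ\in H^\circ$ and $c\in I$. Then $\Phi(px)$ is the sum of $p\Phi(x^\circ)$ and a stable element, and $\Phi(x^\circ)$ is stable modulo $I$. Iterating proves the claim. By induction, $p^nH$ is stable modulo $t^{a_n}$.

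Conversely, if $x_{12}\equiv[c]\bmod V$, then $\Phi(px)_{12}\equiv[-t^2c^p]\bmod V$. So the $(1,2)$ entry of $\Phi^n(p^nE_{12})$ is $\pm[t^{a_n}]$ modulo $V$. Thus $p^nH$ is stable if and only if $t^{a_n}=0$.

It remains to see that $O^-$ consists of stable elements. The domains of the maps $\Phi^j$ form a descending chain of closed subgroup schemes of $H$. They all contain $H_n$ once $t^{a_n}=0$. As $H/H_n$ is a noetherian scheme, the chain is constant from some $j$ on. Every element of $O^-$ is of the form $\Phi^j(x)$, and is therefore stable.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:pdiv}]
Let $\M$ be the display of $X$. By \cite[Theorems A and B]{Lau}, the morphism from truncated Barsotti--Tate groups to truncated displays of any level is smooth and surjective, and it is finite and faithfully flat on schemes of isomorphisms. Passing to the limit over all levels, we see that each $\M_B(g)$ locally comes from a $p$-divisible group, and that isomorphisms of displays lift locally. The level $n$ truncation of a display is locally isomorphic to that of $\M$ exactly when the display is locally isomorphic to some $\M(g)$ with $g\in1+H_n$. Hence $n_X=n_\M$.

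The first two assertions now follow from Theorem \ref{t:general} and \cite[Theorem 1.4]{LNV}. For the last, take $R=\overline{\F}_p[t]/(t^{p^e})$ in Theorem \ref{t:rank2}. This display is nilpotent, so it comes from a $p$-divisible group by \cite[Theorem C]{Lau}. For odd $p$ we have $a_e<p^e\leq a_{e+1}$, so $n_X=e+1$.
\end{proof}

\section{A non-noetherian example}

We prove Theorem \ref{t:general}(e). Put $q=p^4$, $A=\F_p[x_0,x_1,\dots]/(x_0^{pq},x_1^{pq},\dots)$ and $x_{-1}=0$. Let $I$ be the $A$-module with generators $a,b,c$ and relations
\begin{equation}\label{e:rel}
c+x_ma-x_{m-1}^qb=0\qquad(m\geq0).
\end{equation}
Let $R=A\oplus I$ with $I^2=0$. Its spectrum is one point.

Take a basis consisting of $\alpha_i$ $(i\in\Z/4)$, $\beta_i$ $(i\in\Z/8)$ and $\gamma_i$ $(i\in\Z/2)$. Starting from $i=0$, give these vectors the Hodge slopes
\[
(7,0,0,-7),\qquad(0,0,0,-6,6,0,0,0),\qquad(1,-1).
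\]
We index $E$ and $Z$ in \eqref{e:maps} by pairs of basis vectors. Let $u_0$ be the permutation matrix that raises each index by $1$, and define $\M$ by $u=(1+\xi)u_0$, where
\[
\xi=[c]E(\gamma_1,\alpha_0)+[a]E(\gamma_1,\beta_2)-[b]E(\gamma_1,\beta_6).
\]
If $\varphi_0$ is the map attached to $u_0$, then
\[
\varphi(z)=\varphi_0(z)+\xi\varphi_0(z)-\varphi_0(z)\xi.
\]
On an ideal of square zero the Teichm\"uller map is additive, and its values are killed by $\sigma$ and by $VW$. So the last two terms depend only on $\varphi_0(z)$ modulo $V$. The display $\M$ is non-ordinary. By Theorem \ref{t:general}(a) and (b), it is enough to prove the following.

\begin{proposition}
We have $\ell_\M\leq14<\varepsilon_\M$.
\end{proposition}
\begin{proof}
Let $y$ be $p^{14}$ times a matrix unit. Sums of consecutive Hodge slopes in any of the three cycles lie in $[-7,7]$, and the extreme values occur only in the first cycle. So $y=\iota(z_0)$ for a $\varphi_0$-orbit $(z_i)_{i\geq0}$ defined over $\F_p$. Put $z_i=0$ for $i<0$. If all $\iota(z_i)$ are divisible by $p$, this solves \eqref{e:system}. Otherwise there is one $j\in\{1,2,3\}$ such that the exceptions are $\iota(z_i)=E(\alpha_0,\alpha_j)$ for $i=4m+j$, $m\geq0$. At these indices $\iota(z_i)-\varphi(z_{i-1})=-[c]E(\gamma_1,\alpha_j)$. We remove these errors over the cover obtained by adjoining $c^{1/p}$ and all $x_m^{1/p^2}$.

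If $j=3$, add $[c]Z(\gamma_1,\alpha_3)$ to each such $z_i$. This element is killed by $\varphi$.

If $j=1$, subtract $[c^{1/p}]Z(\gamma_0,\alpha_0)$ from each such $z_{i-1}$. This element is killed by $\iota$.

If $j=2$, add $[x_m^{p^{l-2}}]Z(\beta_l,\alpha_l)$ to $z_{4m+l}$ for all $m\geq0$ and $0\leq l\leq7$. The differences of the Hodge slopes of $\beta_l$ and $\alpha_l$ are $-7,0,0,1,-1,0,0,7$. As $x_m^{p^5}=0$, the eight elements for one $m$, extended by zero, form a $\varphi_0$-orbit. They contribute $-[x_ma]E(\gamma_1,\alpha_2)$ to the error at $4m+2$ and $[x_m^qb]E(\gamma_1,\alpha_2)$ to the error at $4m+6$. By \eqref{e:rel}, all errors cancel. This proves $(C_{14})$.

Now suppose that $\psi(z)=p^{14}E(\alpha_2,\alpha_0)$ over a cover $B$ of $R$. Put $\bar B=B/IB$. Let $w,x\in\bar B$ be the entries of $\varphi_0(z)\bmod V$ at $(\alpha_0,\alpha_2)$ and $(\beta_2,\alpha_2)$. Over $\bar B$ we have $\varphi=\varphi_0$. The equations along the cycle of $(\alpha_0,\alpha_2)$ give $w=1+w^q$ at every point, so $w$ is not nilpotent. The coefficients $\zeta_l\in W(\bar B)$ of $Z(\beta_l,\alpha_l)$ in $z$ satisfy
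\[
\zeta_2=\sigma\zeta_1,\qquad\zeta_3=\sigma\zeta_2,\qquad p\zeta_4=p\sigma\zeta_3,\qquad\zeta_5=\sigma\zeta_4.
\]
Since $p=V\sigma$ and $V$ is injective, $\sigma\zeta_5=\sigma^4(\sigma\zeta_1)$. So the entry of $\varphi_0(z)\bmod V$ at $(\beta_6,\alpha_2)$ is $x^q$ in $\bar B$.

The entries of $\iota(z)$ and $\varphi_0(z)$ at $(\gamma_1,\alpha_2)$ are divisible by $p$. The equation at this entry therefore gives $wc+xa-x^qb=0$ in $IB=I\otimes_A\bar B$. By \eqref{e:rel} there are $\lambda_m\in\bar B$, almost all zero, with
\[
w=\sum\lambda_m,\qquad x=\sum\lambda_mx_m,\qquad x^q=\sum\lambda_mx_{m-1}^q.
\]
Hence $\sum_{m\geq0}(\lambda_m^q-\lambda_{m+1})x_m^q=0$. Every linear relation among the $x_m^q$ over $A$ has nilpotent coefficients, and by flatness the same holds over $\bar B$. Descending induction shows that every $\lambda_m$ is nilpotent. So $w$ is nilpotent, a contradiction. Thus $(B_{14})$ fails.
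\end{proof}

\end{document}
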